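\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\newcommand\on{\overline{\nabla}}
\newcommand\tn{\tilde{\nabla}}
\newcommand\oR{\overline{R}}
\newcommand\tM{\overline{M}}
\newcommand\la{\lambda}
\newcommand\ka{\kappa}
\newcommand\br{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\W{\mathbb{W}}
\newcommand\cR{\mathcal{R}}
\newcommand\cD{\mathcal{D}}
\newcommand\cH{\mathcal{H}}
\newcommand\cI{\mathcal{I}}
\newcommand\gp{\mathfrak{p}}
\newcommand\Span{\operatorname{Span}}
\newcommand\rk{\operatorname{rk}}
\newcommand\tr{\operatorname{tr}}
\newcommand\diag{\operatorname{diag}}
\newcommand\<{\langle}
\renewcommand\>{\rangle}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand\themaintheorem{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}
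\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{Conformally flat hypersurfaces of symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the conformally flat hypersurfaces of dimension at least four of
all Riemannian symmetric spaces. We also show that conformally flat
submanifolds of irreducible symmetric spaces of nonconstant curvature have
codimension at least a fixed fraction of the ambient dimension, and we find
those of least codimension in products of space forms of large dimensions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A hypersurface of dimension $n\ge4$ of a conformally flat manifold is itself
conformally flat if and only if it has, at every point, a principal curvature
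of multiplicity at least $n-1$. This theorem of Cartan \cite{Ca17} and
Schouten \cite{Sch} underlies the local and global theory of conformally flat
submanifolds of space forms (see \cite{Mo1,CDM} and \cite[Chapter~16]{DT}).
Among symmetric spaces, it covers the space forms $\Q^{n+1}(\ka)$ and the
products $\br\times\Q^n(\ka)$ and $\Q^k(\ka)\times\Q^{n-k+1}(-\ka)$.

Much less is known for the other symmetric spaces. Chen and Verstraelen
\cite{CV} began the study of which of them contain a hypersurface of a
prescribed kind, with results on quasi-umbilical hypersurfaces of irreducible
spaces (see the account in \cite{BV}). Nonflat complex space forms of complex
dimension at least three contain no conformally flat real hypersurfaces
\cite{KNS}. For related intrinsic conditions, Einstein hypersurfaces of
irreducible spaces were classified in \cite{NP}, and locally symmetric
hypersurfaces in \cite{KNT2}. The most special conformally flat hypersurfaces
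are those of constant sectional curvature. Their classification in products of
two space forms, in dimension at least three, was recently completed by Kim,
Nikolayevsky and Tojeiro \cite{KNT1}, after the work in
\cite{MaT,CT,LVWY1,LVWY2}.

The purpose of this article is to extend the theorem of Cartan and Schouten to
every symmetric space, with no assumption on the rank, on the de Rham
decomposition or on the shape operator. We first state the result in
qualitative form; the precise version is Theorem~\ref{thm:main} in
Section~\ref{sec:class}. We write $\br^{N,\sigma}$ for the pseudo-Euclidean
space of dimension $N$ and index $\sigma$.

\begin{maintheorem}\label{thm:A}
Let $f\colon M^n\to\tM^{n+1}$, $n\ge4$, be a connected conformally flat
hypersurface of a simply connected Riemannian symmetric space. Then $\tM$ is a
product of at most three space forms. If $\tM$ is not conformally flat, then
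one of the following holds.
\begin{enumerate}[label={\rm(\roman*)}]
\item Locally on an open dense subset, $M$ is the product of a space form with
a curve, or with a hypersurface of constant curvature, in a complementary
factor of $\tM$.
\item $\tM=\Q^2(\ka_1)\times\Q^{n-1}(\ka_2)$ and, locally on an open dense
subset, $M$ is either as in {\rm(i)} or a rotation hypersurface whose profile
surface solves a Monge--Amp\`ere equation.
\item $\tM$ has a standard isometric immersion into the light cone of
$\br^{n+4,2}$, and $f(M)$ is an open subset of the intersection of $\tM$ with
a degenerate hyperplane.
\end{enumerate}
\end{maintheorem}

The three families are constructed in Section~\ref{sec:ex}. The hypersurfaces
in (iii) play the part of hyperspheres: when they exist, there are
one-parameter families of them tangent to any given hyperplane. They include
the hypersurfaces of constant curvature found in \cite[Section~3]{KNT1}. Unlike
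those, they also occur in certain products of three space forms.

\begin{corollary*}
Let $n\ge4$. No irreducible symmetric space of nonconstant curvature and
dimension $n+1$ contains a conformally flat hypersurface, even locally. The
simply connected spaces of compact type that contain one are
$\mathbb S^{n+1}$, $\mathbb S^2\times\mathbb S^{n-1}$ and
$\mathbb S^3\times\mathbb S^{n-2}$. Those of noncompact type are
$\mathbb H^{n+1}$ and $\mathbb H^k\times\mathbb H^{n-k+1}$, $2\le k\le n-1$.
The radii of the factors are arbitrary.
\end{corollary*}

Part of this picture persists in any codimension.

\begin{maintheorem}\label{thm:B}
Let $p\ge1$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If a simply connected symmetric space contains a conformally flat
submanifold of dimension at least four and codimension $p$, then it is a
product of space forms and of a space of dimension at most $Cp$, where $C$ is
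an absolute constant.
\item A product $\prod_a\Q^{d_a}(\ka_a)$ with all $d_a\ge3p+2$ contains a
conformally flat submanifold of codimension $p$ if and only if the quadratic
form $\sum\ka_at_a^2$ on the hyperplane $\sum t_a=0$ is negative semidefinite
of rank at most $p$. If the rank equals $p$, every such submanifold is an open
subset of a linear section.
\end{enumerate}
\end{maintheorem}

A detailed version is Theorem~\ref{thm:codim} in Section~\ref{sec:codim}. It
also extends the relation $\ka^{-1}=\ka_1^{-1}+\ka_2^{-1}$ of \cite{KNT1}, for
submanifolds of constant curvature $\ka$, to any number of factors.

\begin{remark}
The idea of cutting a product of quadrics by a degenerate hyperplane comes from
\cite{KNT1}. The link between conformal flatness and the light cone goes back
to Brinkmann \cite{Br}, and the use of flat bilinear forms in
Section~\ref{sec:codim} follows Moore \cite{Mo1}. We do not treat $n=3$, where
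conformal flatness is not an algebraic condition on the curvature tensor, and
we have not tried to optimise the numerical bounds in Theorem~\ref{thm:B}.
\end{remark}

\section{Preliminaries}\label{sec:pre}

All manifolds and immersions are smooth, and $\tM$ is a simply connected
Riemannian symmetric space with connection $\on$ and curvature tensor $\oR$. A
\emph{factor} of $\tM$ is a de Rham factor, the Euclidean one being counted
once. We put $(X\wedge Y)Z=\<Y,Z\>X-\<X,Z\>Y$.

Let $M^n\subset\tM$, $n\ge4$, be a conformally flat immersed submanifold with
second fundamental form $\alpha$. Let $S_1,\dots,S_p$ be its shape operators in
an orthonormal normal frame, and let $L$ be its Schouten tensor. The Gauss
equation reads
\begin{equation}\label{eq:G}
\oR(X,Y)^\top+\sum\nolimits_i S_iX\wedge S_iY=LX\wedge Y+X\wedge LY,
\end{equation}
where $\top$ denotes compression to $TM$. The tensor $L$ is Codazzi, that is,
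$(\nabla_XL)Y=(\nabla_YL)X$. For a hypersurface we write $\xi$ for a local unit
normal and $S=-\on\xi$. Recall that a Riemannian product of dimension at least
four is conformally flat if and only if either one factor is one-dimensional
and the other has constant curvature, or the two factors have opposite constant
curvatures (see \cite[Chapter~16]{DT}).

Suppose now that the factors of $\tM$ are space forms,
\begin{equation}\label{eq:prod}
\tM=\Q^{d_1}(\ka_1)\times\dots\times\Q^{d_m}(\ka_m).
\end{equation}
If the Euclidean factor is a line, we are free to write it as $\Q^1(\ka)$ with
any $\ka$. Let $V_a$ be the parallel distribution tangent to the $a$-th factor
and $P_a$ the projection onto it. Put $\cR_a=P_a^\top$ and $T_a=V_a\cap TM$.
Then $\sum\cR_a=I$ and
\[
\oR(X,Y)^\top=\sum\nolimits_a\ka_a\,\cR_aX\wedge\cR_aY .
\]

For a hypersurface, with $m\ge2$, put $c_a=\|P_a\xi\|$ and let $\Omega$ be the
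open set where all $c_a$ are positive. On $\Omega$ write $\xi=\sum c_a\xi_a$
with unit vectors $\xi_a\in V_a$, and let $y_a=\xi_a-c_a\xi$. There is an
orthogonal decomposition
\[
TM=T_1\oplus\dots\oplus T_m\oplus\cD,\qquad
\cD=\Span(y_1,\dots,y_m),\qquad \dim T_a=d_a-1 .
\]
The only linear relation among the $y_a$ is $\sum c_ay_a=0$, and
$\<y_a,y_b\>=\delta_{ab}-c_ac_b$. The tensor $\cR_a$ equals $I$ on $T_a$,
vanishes on the other $T_b$, and equals $y_a\otimes y_a$ on $\cD$. The
components of $\on_X(P_a\xi)=-P_aSX$ give
\begin{equation}\label{eq:dxi}
X(c_a)=-\<SX,y_a\>,\qquad c_a\on_X\xi_a=-(SX)_{T_a}.
\end{equation}

\begin{lemma}\label{lem:der}
On an open subset of $\Omega$, suppose that $S\cD\subset\cD$ and that $X$ is a
unit section of $T_a$ with $SX=\la X$. Then, for $Y\in\cD$,
\begin{equation}\label{eq:dla}
Y(\la)=-\frac{\la}{c_a}\<(S-\la)Y,y_a\>+\ka_ac_a\<Y,y_a\>.
\end{equation}
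If also $L\cD\subset\cD$ and $LX=lX$, then
\begin{equation}\label{eq:dl}
Y(l)=-\frac{\la}{c_a}\<(L-l)Y,y_a\>.
\end{equation}
\end{lemma}

\begin{proof}
A section $Y$ of $\cD$ equals $\sum\<Y,y_b\>\xi_b$, so
$\<\nabla_XY,X\>=-\la c_a^{-1}\<Y,y_a\>$ by \eqref{eq:dxi}. Hence a symmetric
tensor $A$ with $A\cD\subset\cD$ and $AX=\mu X$ satisfies
\[
\<(\nabla_YA)X-(\nabla_XA)Y,X\>=Y(\mu)+\la c_a^{-1}\<(A-\mu)Y,y_a\>.
\]
For $A=L$ the left-hand side is zero. For $A=S$ it is
$\<\oR(X,Y)\xi,X\>=\ka_ac_a\<Y,y_a\>$, by the Codazzi equation.
\end{proof}

A symmetric bilinear form $\omega\colon V\times V\to U$ with values in an inner
product space is \emph{flat} if
$\<\omega(X,W),\omega(Y,Z)\>=\<\omega(X,Z),\omega(Y,W)\>$ for all $X,Y,Z,W$.
The next result, due to Cartan \cite{Ca19} and Moore \cite{Mo2} (see
\cite[Lemmas~4.10 and~4.14]{DT}), is needed only in Section~\ref{sec:codim}.

\begin{lemma}\label{lem:flat}
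Let $\omega$ be flat. If $U$ is positive definite, or if $U$ is Lorentzian and
spanned by the values of $\omega$, then the nullity space
$\{X:\omega(X,V)=0\}$ has dimension at least $\dim V-\dim U$.
\end{lemma}

\section{The examples}\label{sec:ex}

\begin{example}[Products]\label{ex:prod}
Let $\tM=\tM'\times\tM''$, where $\tM''$ is a space form of positive dimension,
possibly only a part of the Euclidean factor. Let $M'$ be a hypersurface of
$\tM'$. Then $M'\times\tM''$ is conformally flat if $M'$ is a curve, or if $M'$
has constant curvature and $\tM''$ is a line, or if $M'$ and $\tM''$ have
opposite constant curvatures. When $\dim M'\ge3$, the possible $M'$ are known:
see \cite{DT} for space forms and \cite{MaT,CT,KNT1} for products.
\end{example}

\begin{example}[Rotation hypersurfaces]\label{ex:rot}
Let $\tM=\Q^2(\ka_1)\times\Q^{n-1}(\ka_2)$. A parallel family of umbilical
hypersurfaces represents an open subset of $\Q^{n-1}(\ka_2)$ as a warped
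product $J\times_\varphi\Q^{n-2}(\varepsilon)$ over an interval $J$. Let
$\Sigma\subset\Q^2(\ka_1)\times J$ be the graph of a function $u$. The
hypersurface $\Sigma\times\Q^{n-2}(\varepsilon)$ has metric
$\varphi^2(\varphi^{-2}g_\Sigma+g_\varepsilon)$. It is therefore conformally
flat if and only if $\varphi^{-2}g_\Sigma$ has constant curvature
$-\varepsilon$. In terms of the metric $g$ of $\Q^2(\ka_1)$, this is the
Monge--Amp\`ere equation
\[
\det\Big(\operatorname{Hess}u+\frac{\varphi'(u)}{\varphi(u)}\,
(g+du\otimes du)\Big)=-(\ka_1+\ka_2)(1+\|\nabla u\|^2).
\]
It is elliptic for $\ka_1+\ka_2<0$ and hyperbolic for $\ka_1+\ka_2>0$.
\end{example}

\subsection{Light cone sections}\label{ss:cone}
To a product \eqref{eq:prod} we attach the quadratic form
\[
q(t)=\sum\nolimits_a\ka_at_a^2\qquad\text{on}\qquad
\cH=\Big\{t\in\br^m:\sum\nolimits_at_a=0\Big\}.
\]
Its rank $r$ is $m-2$ if all $\ka_a\ne0$ and $\sum\ka_a^{-1}=0$, in which case
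the kernel is spanned by $(\ka_1^{-1},\dots,\ka_m^{-1})$. Otherwise $r=m-1$.

We define an isometric immersion $\Phi$ of $\tM$ into the light cone of a
pseudo-Euclidean space $\W$. If $\ka_a\ne0$, map $\Q^{d_a}(\ka_a)$ in the usual
way to the quadric $\<x_a,x_a\>=\ka_a^{-1}$ in a Euclidean or Lorentzian space
$\W_a$ of dimension $d_a+1$, and put $\eta_a=-\ka_ax_a$. Write
$x=x_1+\dots+x_m$. There are three cases.
\begin{itemize}[leftmargin=1.5em]
\item If all $\ka_a\ne0$ and $\sum\ka_a^{-1}=0$, take $\W=\bigoplus\W_a$ and
$\Phi=x$.
\item If all $\ka_a\ne0$ and $\sum\ka_a^{-1}\ne0$, add to $\bigoplus\W_a$ an
orthogonal line spanned by a vector $x_0$ with
$\<x_0,x_0\>=-\sum\ka_a^{-1}$, and take $\Phi=x+x_0$.
\item If, say, $\ka_1=0$, add to $\br^{d_1}\oplus\bigoplus_{a>1}\W_a$ an
orthogonal plane spanned by null vectors $e_0,e_\infty$ with
$\<e_0,e_\infty\>=1$. Take $\Phi=x+e_0-\frac12\<x,x\>e_\infty$, and put
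$\eta_1=-e_\infty$ and $\W_1=\br^{d_1}\oplus\br e_\infty$.
\end{itemize}
We identify tangent vectors with their images under $\Phi$, and write $\tn$ for
the derivative in $\W$. In each case $\<\Phi,\Phi\>=0$, the second fundamental
form of $\Phi$ is $\sum\<P_aX,Y\>\eta_a$, and
\begin{equation}\label{eq:eta}
\<\eta_a,\eta_b\>=\ka_a\delta_{ab},\quad \<\eta_a,\Phi\>=-1,\quad
\tn_X\eta_a=-\ka_aP_aX,\quad V_a\oplus\br\eta_a=\W_a .
\end{equation}
The normal space of $\Phi$ is spanned by $\Phi$ and the $\eta_a$, and has
dimension $r+2$. The normal vectors orthogonal to $\Phi$ are the vectors
$\sum t_a\eta_a+s\Phi$ with $t\in\cH$, and such a vector has square length
$q(t)$.

\emph{For the rest of this section we assume that $q$ is negative
semidefinite.} Then the normal vectors orthogonal to $\Phi$ form, modulo
$\br\Phi$, a negative definite space of dimension $r$. Hence $\W$ has dimension
$\dim\tM+r+2$ and index $r+1$.

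\begin{example}[Light cone sections]\label{ex:cone}
Let $\cI\subset\W$ be a totally isotropic subspace of dimension $r$. The
corresponding \emph{light cone section} $M_\cI$ is the set of points of $\tM$
at which $\Phi\perp\cI$ and no nonzero vector of $\cI$ is normal to $\tM$. It
is a submanifold of codimension $r$, and it is conformally flat. Indeed,
$\Phi$ induces an isometric immersion of $M_\cI$ into the light cone, minus the
vertex, of the Lorentzian space $\cI^\perp/\cI$ of dimension $\dim M_\cI+2$.
Writing it as $s(1,u)$ with $u$ in the unit sphere, we see that the metric of
$M_\cI$ is $s^2\<du,du\>$.

There are sections with any prescribed tangent space. Given orthonormal vectors
$e_1,\dots,e_r\in T_x\tM$, choose normal vectors $\nu_i\perp\Phi(x)$ with
$\<\nu_i,\nu_j\>=-\delta_{ij}$. For $\cI=\Span(e_i+\nu_i)$, the section $M_\cI$
passes through $x$ and is orthogonal there to the $e_i$. Each $\nu_i$ may be
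changed by a multiple of $\Phi(x)$.
\end{example}

The sections are hypersurfaces when $r=1$. This happens when $m=2$ and
$\ka_1+\ka_2<0$, and when $m=3$, $\sum\ka_a^{-1}=0$ and exactly two of the
$\ka_a$ are negative. For $m=2$ and $\ka_1\ka_2\ne0$, they are given by
\[
\<x,v\>=c,\qquad v\in\W_1\oplus\W_2,\qquad
\<v,v\>=\frac{\ka_1\ka_2}{\ka_1+\ka_2}\,c^2 .
\]
The value $c=0$ gives the hypersurfaces of constant curvature in
\cite[Section~3]{KNT1}.

Sections can be recognised from their second fundamental form.

\begin{proposition}\label{prop:int}
Let $r\ge1$ and let $M$ be a connected submanifold of $\tM$ of codimension $r$
and dimension at least two. Suppose that there are smooth normal vector fields
$Z_1,\dots,Z_m$ with
\begin{equation}\label{eq:Z}
\alpha(X,Y)=\sum\nolimits_a\<\cR_aX,Y\>Z_a,\qquad
\Big\|\sum\nolimits_at_aZ_a\Big\|^2=-q(t)\quad\text{for }t\in\cH .
\end{equation}
Suppose also that $r=1$, or that $\dim T_a\ge2$ for all $a$. Then $M$ is an
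open subset of a light cone section $M_\cI$, and $\cI$ is orthogonal to all the
vectors $Z_a+\eta_a$.
\end{proposition}

\begin{proof}
Put $N_a=Z_a+\eta_a$. The second fundamental form of $M$ in $\W$ is
$\sum\<\cR_aX,Y\>N_a$, and the normal space of $M$ in $\W$ has dimension
$2r+2$. Let $\cI$ be the orthogonal complement of $\Span(\Phi,N_1,\dots,N_m)$
in this normal space. That span projects onto the normal space of $\tM$, so
$\dim\cI\le r$.

By \eqref{eq:eta} and \eqref{eq:Z}, the vectors $N(t)=\sum t_aN_a$, $t\in\cH$,
are null, and hence mutually orthogonal. Thus $\sigma(t)=\<N(t),N_a\>$ does not
depend on $a$, and
\[
w(t)=N(t)+\sigma(t)\Phi\in\cI .
\]
The component of $w(t)$ tangent to $\tM$ is $\sum t_aZ_a$, and these components
fill the normal space of $M$ in $\tM$. Therefore $\cI=w(\cH)$. This is a
totally isotropic bundle of rank $r$, no nonzero vector of which is normal to
$\tM$.

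It remains to show that $\cI$ is constant. A section $w$ of $\cI$ has zero
shape operator, so $\tn_Xw$ is normal to $M$. It is also orthogonal to $\Phi$.
Put $\theta_a(X)=\<\tn_Xw,N_a\>$. The Codazzi equation of $M$ in $\W$ gives
\[
\sum\nolimits_a\theta_a(X)\cR_aY=\sum\nolimits_a\theta_a(Y)\cR_aX .
\]
If $\dim T_a\ge2$, take the inner product with a unit vector $Y\in T_a$
orthogonal to $X$, to get $\theta_a(X)=0$. If $r=1$ and $w\ne0$, then
$N_a-N_b\in\Span(w,\Phi)$ and $\<\tn_Xw,w\>=0$. So all $\theta_a$ equal a single
form $\theta$, and $\theta(X)Y=\theta(Y)X$ forces $\theta=0$. In either case
$\tn_Xw\in\cI$, as required.
\end{proof}

\section{Reduction to products of space forms}\label{sec:red}

In this section $M^n$, $n\ge4$, is a conformally flat hypersurface of an
arbitrary symmetric space. Let $U\subset T_xM$ be a subspace with orthonormal
basis $e_1,\dots,e_4$. The space $\Lambda^2U$ is the sum of the subspaces
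$\Lambda^\pm$ spanned by
\[
\omega_1^\pm=e_1\wedge e_2\pm e_3\wedge e_4,\quad
\omega_2^\pm=e_1\wedge e_3\pm e_4\wedge e_2,\quad
\omega_3^\pm=e_1\wedge e_4\pm e_2\wedge e_3 .
\]
Let $\oR^\pm$ be the matrices, in these bases, of the symmetric bilinear form
$(X\wedge Y,Z\wedge W)\mapsto\<\oR(X,Y)W,Z\>$.

\begin{lemma}\label{lem:four}
{\rm(a)} The matrices $\oR^+$ and $\oR^-$ have the same eigenvalues.

{\rm(b)} If $e_1$ is a principal direction, then
$\<\oR(e_1,e_2)e_3,e_4\>=0$.
\end{lemma}

\begin{proof}
Assertion (b) is immediate from \eqref{eq:G}. For (a), we may choose the basis
to diagonalise the compression of $S$ to $U$, with eigenvalues $s_i$. The
right-hand side of \eqref{eq:G} contributes the same multiple of the identity
to $\oR^+$ and $\oR^-$. The term in $S$ contributes
$-\diag(s_1s_2+s_3s_4,\,s_1s_3+s_2s_4,\,s_1s_4+s_2s_3)$ to both.
\end{proof}

\begin{proposition}\label{prop:red}
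Every factor of $\tM$ is a space form.
\end{proposition}

\begin{proof}
An irreducible symmetric space of rank at least two contains a totally geodesic
submanifold locally isometric to $\mathrm{SL}(3)/\mathrm{SO}(3)$, to
$\mathrm{SO}(2,3)/\mathrm{S}(\mathrm{O}(2)\times\mathrm{O}(3))$, or to the
compact dual of one of them. To see this, pass to the noncompact form. Root
vectors of two adjacent simple restricted roots and their images under the
Cartan involution satisfy Serre's relations, after normalisation. They generate
a split subalgebra of type $A_2$, $B_2$ or $G_2$ that is stable under the
involution, and the long roots of $G_2$ give one of type $A_2$ (cf.\
\cite[\S7]{BT}). A space of rank one and nonconstant curvature contains a
totally geodesic complex projective or complex hyperbolic plane.

We treat the three kinds of Lie triple systems $\gp\subset T_x\tM$ in turn. In
the first two steps $\xi'$ is the orthogonal projection of $\xi$ to $\gp$. On
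$\gp$, the form $\<\oR(X,Y)W,Z\>$ is a nonzero multiple of $\<[X,Y],[Z,W]\>$,
and we ignore this constant.

\smallskip
\underline{Step 1. Type $B_2$.} Here $\gp=\br^2\otimes\br^3$ and
\[
[u\otimes v,u'\otimes v']=\<v,v'\>\,u\wedge u'+\<u,u'\>\,v\wedge v'
\in\Lambda^2\br^2\oplus\Lambda^2\br^3 .
\]
Choose orthonormal bases $u_i$ and $v_j$ so that $\xi'$ is a combination of
$E_{11}$ and $E_{22}$, where $E_{ij}=u_i\otimes v_j$. Take
\[
e_1=aE_{11}+bE_{22}\perp\xi',\quad e_2=cE_{12}+dE_{21},\quad
e_3=E_{13},\quad e_4=E_{23},
\]
with $a^2+b^2=c^2+d^2=1$. The bracket sends $\omega_1^\pm,\omega_2^\pm$ and
$\omega_3^\pm$ to
\[
(ad-bc\pm1)\,u_1\wedge u_2+(ac-bd)\,v_1\wedge v_2,\qquad
(a\mp d)\,v_1\wedge v_3,\qquad (b\pm c)\,v_2\wedge v_3 .
\]
If $ab\ne0$, take $(c,d)=(0,1)$ and put $s=a$. Otherwise we may assume that
$(a,b)=(1,0)$, and we take $c=d=s=1/\sqrt2$. In both cases $0<|s|<1$ and
\[
\oR^\pm=\diag\big(2\pm2s,\ (1\mp s)^2,\ 1-s^2\big).
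\]
The determinants $2(1-s^2)^2(1\mp s)$ are different, which contradicts
Lemma~\ref{lem:four}(a).

\smallskip
\underline{Step 2. Type $A_2$.} Here $\gp$ is the space of traceless symmetric
$3\times3$ matrices, and we may assume that $\xi'$ is diagonal. Let
$A=\diag(A_1,A_2,A_3)\in\gp$ be a unit vector orthogonal to $\xi'$. For each
cyclic permutation $(i,j,k)$ of $(1,2,3)$, put
\[
X_i=\tfrac1{\sqrt2}(E_{jk}+E_{kj}),\qquad
K_i=\tfrac1{\sqrt2}(E_{jk}-E_{kj}),\qquad a_i=A_j-A_k ,
\]
where the $E_{jk}$ are the matrix units. Then $[A,X_i]=a_iK_i$ and
$[X_j,X_k]=-K_i/\sqrt2$. In the basis $A,X_1,X_2,X_3$, the matrices $\oR^\pm$
are diagonal, with entries $(a_i\mp1/\sqrt2)^2$. Comparing the traces of their
squares and using $\sum a_i=0$, we get $3a_1a_2a_3=\sum a_i^3=0$. Thus every
such $A$ has a repeated eigenvalue. It follows that $\xi'\ne0$ and that, after
a permutation, $A$ is proportional to $\diag(1,1,-2)$ and $\xi'$ to
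$\diag(1,-1,0)$. In particular $\tr\xi'^3=0$.

This conclusion holds for every triple system of this type at every point of
$M$. Translate $\gp$ by $\on$ along a curve in $M$ with initial velocity $X$.
Since $\on\,\oR=0$, the identity $\tr\xi'^3=0$ holds along the curve, and we may
differentiate it. The traceless part of $\xi'^2$ is a nonzero multiple of $A$,
so we obtain $\<SX,A\>=0$. Hence $SA=0$. Lemma~\ref{lem:four}(b) now gives
$\<[A,X_i],[X_j,X_k]\>=0$, that is, $a_i=0$ for all $i$. This is a
contradiction.

\smallskip
\underline{Step 3. Rank one.} Let $\gp=\mathbb C^2$ lie in a factor of rank
one. Up to a constant, its curvature tensor is
$X\wedge Y+JX\wedge JY+2\<X,JY\>J$. If the factor has dimension greater than
four, we choose $\gp\perp\xi$, which is possible because the isotropy group is
transitive on unit vectors. Otherwise $\gp$ is tangent to the whole factor.

In both cases write $\xi=c\,\xi_1+s\,\xi_2$ with unit vectors $\xi_1\in\gp$ and
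$\xi_2\perp\gp$. Take $e_1=s\,\xi_1-c\,\xi_2$, $e_2=J\xi_1$, and a basis $e_3$,
$e_4=Je_3$ of $\{\xi_1,J\xi_1\}^\perp\subset\gp$. Since either $c=0$ or
$\oR(\xi_2,\gp)=0$, we may replace $e_1$ by $s\,\xi_1$ in computing $\oR^\pm$.
This gives
\[
\oR^\pm=\diag\big(4(s^2\pm s+1),\ (s\mp1)^2,\ (s\mp1)^2\big).
\]
The repeated eigenvalues must agree, so $s=0$. Hence the factor has dimension
four, and $\xi$ is tangent to it at every point of $M$. Locally, $M$ is then
the product of a hypersurface $M'$ of that factor with the remaining factors,
and so $M'$ has constant curvature. But the complex projective and hyperbolic
planes contain no Einstein real hypersurfaces \cite[Theorem~8.69]{CR}.
\end{proof}

\section{The classification}\label{sec:class}

We can now give the precise form of Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:main}
Let $f\colon M^n\to\tM^{n+1}$, $n\ge4$, be a connected conformally flat
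hypersurface of a simply connected symmetric space. Then $\tM$ is a product of
at most three space forms. If $\tM$ is not conformally flat, then one of the
following holds.
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{it:1} On an open dense subset, $f$ is locally as in
Example~\ref{ex:prod}.
\item\label{it:2} $\tM=\Q^2(\ka_1)\times\Q^{n-1}(\ka_2)$ and, on an open dense
subset, $f$ is locally as in Example~\ref{ex:prod} or Example~\ref{ex:rot}.
\item\label{it:3} $f(M)$ is an open subset of a single light cone section, and
$\tM$ is one of the following spaces, where $j,k,l\ge2$:
\begin{enumerate}[label={\rm(iii.\alph*)}]
\item $\Q^k(\ka_1)\times\Q^l(\ka_2)$, with $\ka_1+\ka_2<0$;
\item $\Q^k(\ka_1)\times\Q^l(\ka_2)\times\br$, with $\ka_1\ka_2\ne0$ and
$\ka_1+\ka_2<0$, the line being assigned the curvature
$\ka_3=-\ka_1\ka_2/(\ka_1+\ka_2)$;
\item $\Q^k(\ka_1)\times\Q^l(\ka_2)\times\Q^j(\ka_3)$, with
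$\ka_1,\ka_2<0<\ka_3$ and $\ka_1^{-1}+\ka_2^{-1}+\ka_3^{-1}=0$.
\end{enumerate}
\end{enumerate}
Conversely, all these hypersurfaces are conformally flat.
\end{theorem}

\begin{proof}
The converse was proved in Section~\ref{sec:ex}. By Proposition~\ref{prop:red},
$\tM$ is a product \eqref{eq:prod}. A conformally flat product of this kind has
at most two factors, so we assume that $\tM$ is not conformally flat. Then
either $m\ge3$, or $m=2$ with $d_1,d_2\ge2$ and $\ka_1+\ka_2\ne0$.

On an open dense subset of $M$, each $c_a$ is locally either zero or nowhere
zero. Where some $c_a$ is identically zero, $V_a$ is tangent to $M$, so $M$ is
locally a product and is as in Example~\ref{ex:prod}. In particular,
\ref{it:1} holds if $\Omega$ is empty. We now study $\Omega$, beginning with
the Gauss equation at a single point.

\begin{lemma}\label{lem:refl}
Let $A$ and $L'$ be symmetric endomorphisms of $T_xM$, $x\in\Omega$, such that
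\[
\oR(Y,Z)^\top+\epsilon\,AY\wedge AZ=L'Y\wedge Z+Y\wedge L'Z
\]
for some $\epsilon\ne0$. If $X\in T_a$ is a unit vector that is not an
eigenvector of $A$, then $\{X,AX\}^\perp$ is contained in an eigenspace of $A$.
\end{lemma}

\begin{proof}
Let $v\ne0$ be the component of $AX$ orthogonal to $X$, and let
$E=\{X,v\}^\perp$. For $Y,Z,W\perp X$ we have $\<\oR(Y,Z)W,X\>=0$, because $X$
is an eigenvector of every $\cR_b$. Hence
\[
\epsilon\big(\<AZ,W\>\<v,Y\>-\<AY,W\>\<v,Z\>\big)
=\<Z,W\>\<L'X,Y\>-\<Y,W\>\<L'X,Z\>.
\]
As $\dim E\ge2$, we may take $Y$ and $Z=W$ orthonormal in $E$, and we find that
$L'X\perp E$. Taking $Y=v$ and $Z\in E$ then gives
$\epsilon\|v\|^2\<AZ,W\>=\<L'X,v\>\<Z,W\>$ for all $W\perp X$. Since also
$\<AZ,X\>=0$, the claim follows.
\end{proof}

Call a symmetric endomorphism $S'$ of $T_xM\otimes\mathbb C$ an \emph{adapted
solution} if it satisfies \eqref{eq:G} in place of $S$, for some $L'$, and each
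$T_a$ lies in an eigenspace of $S'$.

\begin{lemma}\label{lem:dich}
At each point of $\Omega$, one of the following holds.
\begin{enumerate}[label={\rm(\Roman*)}]
\item\label{it:I} $S$ is an adapted solution.
\item\label{it:II} $S=\la I$ on a subspace $E$ of dimension $n-2$, and
$\sqrt\Delta\,\pi$ is an adapted solution. Here $\pi$ is the orthogonal
projection onto the plane $\Pi=E^\perp$, and $\Delta=\det(S|_\Pi-\la)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If \ref{it:I} fails, then some vector of some $T_a$ is not principal, and
Lemma~\ref{lem:refl} provides $E$. Since
$(S-\la)Y\wedge(S-\la)Z=\Delta\,\pi Y\wedge\pi Z$, the endomorphism
$\sqrt\Delta\,\pi$ satisfies \eqref{eq:G} for a suitable $L'$. It is clearly
adapted if $\Delta=0$. Let $\Delta\ne0$. If a vector $X\in T_a$ lay neither in
$\Pi$ nor in $E$, then $\{X,\pi X\}^\perp$ would contain nonzero vectors of
both. This contradicts Lemma~\ref{lem:refl} for $A=\pi$. So $T_a\subset\Pi$ or
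$T_a\subset E$.
\end{proof}

Let $S'$ be an adapted solution. It is invariant under the reflection in any
vector of any $T_a$, and so is $\oR^\top$. The same then holds for $L'$, which
is determined by \eqref{eq:G}. Thus $S'$ and $L'$ act on $T_a$ as scalars
$\la_a$ and $l_a$, and they restrict to endomorphisms $B$ and $L_\cD$ of $\cD$.
Equation \eqref{eq:G} gives
\begin{align}
\ka_a\delta_{ab}+\la_a\la_b&=l_a+l_b
&&\text{if there are orthonormal $X\in T_a$, $Y\in T_b$},\label{eq:a1}\\
\ka_a\,y_a\otimes y_a+\la_aB&=l_aI+L_\cD&&\text{if $T_a\ne0$},\label{eq:a2}\\
\det B&=\tr L_\cD&&\text{if $\dim\cD=2$}.\label{eq:a3}
\end{align}
We distinguish three cases, assuming in each that $\Omega$ is nonempty.

\medskip
\underline{Case 1. $m\ge3$.} Put the Euclidean factor, if there is one, last.
Then $T_a\ne0$ and $\ka_a\ne0$ for $a<m$. For distinct $a,b<m$,
equation~\eqref{eq:a2} gives
\begin{equation}\label{eq:C}
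C_{ab}+(\la_a-\la_b)B=(l_a-l_b)I,\qquad
C_{ab}=\ka_a\,y_a\otimes y_a-\ka_b\,y_b\otimes y_b .
\end{equation}
The vectors $y_a$ and $y_b$ are independent and not orthogonal, so $y_a$ is not
an eigenvector of $C_{ab}$. Hence $\la_a\ne\la_b$, and $B$ is not a multiple
of~$I$.

Suppose that $m\ge4$. By \eqref{eq:a1}, $l_1-l_2=(\la_1-\la_2)\la_3$, and
cyclically. Therefore
\[
B=\la_3I-(\la_1-\la_2)^{-1}C_{12}=\la_1I-(\la_2-\la_3)^{-1}C_{23},
\]
and so $I=\sum_{a\le3}s_a\,y_a\otimes y_a$ for some numbers $s_a$. As
$y_1,y_2,y_3$ are independent, this implies $s_a\<y_a,y_b\>=\delta_{ab}$, which
contradicts $\<y_1,y_2\>\ne0$. Thus $m=3$ and $\dim\cD=2$.

Put $\tau=\la_1-\la_2\ne0$ and define $\la_3$ by $l_1-l_2=\tau\la_3$. By
\eqref{eq:a1}, this agrees with the previous meaning of $\la_3$ if $T_3\ne0$.
For $a=1,2$, put $\mu_a=2l_a-\la_a^2$ and $\nu_a=\mu_a-\ka_a$. From
\eqref{eq:a1} and \eqref{eq:C} we get
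\begin{equation}\label{eq:B}
B=\la_3I-\tau^{-1}C_{12},\qquad
\mu_1=\tau(\la_3-\la_1),\qquad\mu_2=\tau(\la_2-\la_3),
\end{equation}
so that $\mu_1+\mu_2=-\tau^2$. Equation~\eqref{eq:a3} and the trace of
\eqref{eq:a2} give
\begin{equation}\label{eq:det}
\det(B-\la_a)=-\nu_a-\ka_ac_a^2,\qquad a=1,2 .
\end{equation}
Now $\tau(B-\la_1)=\mu_1I-C_{12}$, while
\[
\tr C_{12}=\ka_1(1-c_1^2)-\ka_2(1-c_2^2),\qquad
\det C_{12}=-\ka_1\ka_2(1-c_1^2-c_2^2).
\]
Hence
$\tau^2\det(B-\la_1)=(\mu_1+\ka_2)(\nu_1+\ka_1c_1^2)-\ka_2c_2^2\nu_1$.
Comparing this with \eqref{eq:det}, we obtain
\begin{equation}\label{eq:nu}
\nu_1\nu_2+\ka_1c_1^2\nu_2+\ka_2c_2^2\nu_1=0 .
\end{equation}

This excludes alternative \ref{it:II}. Indeed, $\sqrt\Delta\,\pi$ has at most
two eigenvalues, which would be $\la_1$ and $\la_2$. Both would be eigenvalues
of $B$, as $B$ is not scalar. Then $\nu_a=-\ka_ac_a^2$ by \eqref{eq:det}, and
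\eqref{eq:nu} would read $\ka_1\ka_2c_1^2c_2^2=0$. So \ref{it:I} holds
throughout $\Omega$. We take $S'=S$, and all the quantities above become smooth
real functions.

We claim that $\nu_1=\nu_2=0$. Otherwise, by \eqref{eq:nu}, there is an open
set on which both are nonzero and
\begin{equation}\label{eq:nu2}
1+\ka_1c_1^2/\nu_1+\ka_2c_2^2/\nu_2=0 .
\end{equation}
Let $Y\in\cD$ and $a\in\{1,2\}$. By Lemma~\ref{lem:der},
\[
Y(\nu_a)=-\frac{2\la_a}{c_a}
\Big(\<(L_\cD-\la_aB-l_a+\la_a^2)Y,y_a\>+\ka_ac_a^2\<Y,y_a\>\Big).
\]
By \eqref{eq:a2}, the endomorphism in the first term is
$\ka_a\,y_a\otimes y_a-\mu_aI$. Therefore
\[
Y(\nu_a)=2\la_ac_a^{-1}\nu_a\<Y,y_a\>,\qquad Y(c_a)=-\<BY,y_a\>.
\]
Put $p_a=\ka_ac_a/\nu_a\ne0$ and $Z=p_1y_1+p_2y_2$. Differentiating
\eqref{eq:nu2} along $\cD$ gives
\[
BZ=-(\la_1p_1y_1+\la_2p_2y_2).
\]
On the other hand, \eqref{eq:nu2} says that $p_1c_1+p_2c_2=-1$. Hence
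$\<Z,y_a\>=p_a+c_a$, and so $\ka_a\<Z,y_a\>=\mu_ap_a$. By \eqref{eq:B},
\[
BZ=(\la_3-\mu_1/\tau)p_1y_1+(\la_3+\mu_2/\tau)p_2y_2=\la_1p_1y_1+\la_2p_2y_2 .
\]
It follows that $\la_1=\la_2=0$, contrary to $\tau\ne0$. This proves the claim.

Now $\mu_a=\ka_a$, and \eqref{eq:B} gives $B=\sum_{a\le3}\la_a\,y_a\otimes y_a$
and $\tau^2=-(\ka_1+\ka_2)$. Moreover,
\[
(\la_1-\la_3)(\la_3-\la_2)=\ka_1\ka_2/\tau^2=-\ka_1\ka_2/(\ka_1+\ka_2).
\]
If the third factor is a line, we assign to it this number as $\ka_3$. If not,
the number is its curvature. Indeed, \eqref{eq:C} then holds for $(a,b)=(1,3)$,
with $l_1-l_3=(\la_1-\la_3)\la_2$, and we can compare the coefficients of
$y_3\otimes y_3$, the three tensors $y_a\otimes y_a$ being independent. In
either case $\ka_a+\ka_b=-(\la_a-\la_b)^2$ for all $a\ne b$. We have shown that
on $\Omega$
\begin{equation}\label{eq:S}
S=\sum\nolimits_a\la_a\cR_a,\qquad
\Big(\sum\nolimits_at_a\la_a\Big)^2=-q(t)\quad\text{for }t\in\cH .
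\end{equation}
In particular, $q$ is negative semidefinite of rank one, and $\tM$ is as in
(iii.b) or (iii.c).

\medskip
\underline{Case 2. $m=2$ and $d_1,d_2\ge3$.} Whenever $m=2$, the line $\cD$ is
spanned by the unit vector $e=c_2\xi_1-c_1\xi_2$, with $y_1=c_2e$ and
$y_2=-c_1e$. Writing $Be=\beta e$, we get from \eqref{eq:a2}
\begin{equation}\label{eq:m2}
\ka_1c_2^2-\ka_2c_1^2+(\la_1-\la_2)\beta=l_1-l_2 .
\end{equation}
In the present case, \eqref{eq:a1} gives $2l_a=\ka_a+\la_a^2$ and
$(\la_1-\la_2)^2=-(\ka_1+\ka_2)\ne0$. Then \eqref{eq:m2} becomes
$\beta=c_2^2\la_1+c_1^2\la_2$. So every adapted solution has three distinct
eigenvalues, and \ref{it:II} is impossible. Hence \eqref{eq:S} holds on
$\Omega$, and $\tM$ is as in (iii.a).

\medskip
\underline{Case 3. $m=2$ and $d_1=2$.} Here $\dim T_1=1$ and
$\dim T_2=n-2\ge2$. Put $\ka=\ka_1+\ka_2\ne0$. By \eqref{eq:a1},
$l_1-l_2=\la_2(\la_1-\la_2)-\ka_2$, so \eqref{eq:m2} becomes
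\begin{equation}\label{eq:m22}
(\la_1-\la_2)(\beta-\la_2)=-\ka c_2^2 .
\end{equation}

Consider first an open subset of $\Omega$ on which $S=\la I$ on $T_2$. By
\eqref{eq:dxi}, $c_2\on_X\xi_2=-\la X_{T_2}$ for all $X\in TM$. The projection
of $M$ to $\Q^{n-1}(\ka_2)$ is a submersion, because $c_1\ne0$. Its fibres are
tangent to $T_1$, so $\xi_2$ is constant along them. Thus $\xi_2$ descends
locally to a unit vector field on $\Q^{n-1}(\ka_2)$ whose covariant derivative
is a multiple of the projection onto $\xi_2^\perp$. Such a field is normal to a
parallel family of umbilical hypersurfaces. These are tangent to
$T_2\subset TM$, so locally $M=\Sigma\times\Q^{n-2}(\varepsilon)$, and $\Sigma$
is a graph because $c_2\ne0$. This is Example~\ref{ex:rot}.

Consider next the open subset of $\Omega$ on which $T_2$ is not contained in an
eigenspace of $S$. There \ref{it:II} holds, with $\Delta\ne0$ by
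\eqref{eq:m22}. As $T_2\not\subset E$, we have $n=4$, $\Pi=T_2$ and
$E=T_1\oplus\cD$. Then \eqref{eq:m22} gives $\Delta=-\ka c_2^2$. Let
$\alpha_1\ne\alpha_2$ be the eigenvalues of $S$ on $T_2$, and let $\la$ be its
eigenvalue on $E$. By \eqref{eq:dxi} and \eqref{eq:dla},
\[
e(c_2)=\la c_1,\qquad e(\la)=\ka_1c_1c_2,\qquad
e(\alpha_i)=\frac{c_1}{c_2}\alpha_i(\la-\alpha_i)-\ka_2c_1c_2 .
\]
Put $z_i=(\alpha_i-\la)/c_2$ and $h=\la/c_2$. Then $z_1z_2=-\ka$ and
$e(z_i)=-c_1(z_i^2+2hz_i+\ka)$, so
\[
0=e(z_1z_2)=4\ka c_1h .
\]
Thus $\la=0$, and hence $\ka_1=0$. By \eqref{eq:dxi}, $\xi_1$ is then a
constant vector of $\br^2$, and $T_1$ is a constant direction tangent to $M$.
So $M$ is locally a product $M'\times\br$, as in Example~\ref{ex:prod}. This
proves \ref{it:2}.

\medskip
We now show that in Cases 1 and 2 the whole of $M$ lies in one section. Fix
constants $\la_a^0$ with $(\sum t_a\la_a^0)^2=-q(t)$ on $\cH$, and put
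$S_0=\sum\la^0_a\cR_a$. This tensor is nowhere scalar, since $T_1$ and $T_2$
are nonzero at every point and $\la_1^0\ne\la_2^0$. Let $F\subset M$ be the
closed set where the traceless parts of $S$ and $S_0$ agree up to sign. By
\eqref{eq:S}, $\Omega\subset F$. On the interior of $F$, equation \eqref{eq:S}
holds with smooth functions $\la_a$. Let $O$ be a component of that interior
which meets $\Omega$. By Proposition~\ref{prop:int}, with $Z_a=\la_a\xi$, the
set $O$ is open in a section $M_{\br w}$, for some null vector $w\ne0$.

We claim that $O$ is closed. Let $x$ be a point of its closure. By continuity,
at $x$ the vector $w$ is normal to $M$, is orthogonal to $\Phi$, and has zero
shape operator:
\begin{equation}\label{eq:Sw}
\<w,\xi\>S+\sum\nolimits_a\<w,\eta_a\>\cR_a=0 .
\end{equation}
If $\<w,\xi\>=0$ at $x$, then $w$ is a null vector normal to $\tM$ and
orthogonal to $\Phi$. It is then a multiple of $\Phi(x)$, whose shape operator
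is $-I$, a contradiction. So $\<w,\xi\>\ne0$ at $x$.

Suppose that $c_a(x)=0$, so that $V_a\subset T_xM$. If $\<w,\eta_a\>=0$ at $x$,
then $w$ is orthogonal to the fixed subspace $\W_a=V_a\oplus\br\eta_a$. Since
the component of $w$ tangent to $\tM$ is a nonzero multiple of $\xi$ on $O$,
this gives $c_a=0$ on $O$, which is false. Hence, by \eqref{eq:Sw}, $S$ is a
nonzero multiple of $I$ on $V_a$ at $x$. Then $\on(P_a\xi)=-P_aS\ne0$ near $x$,
and so the zeros of $c_a$ are nowhere dense near $x$. It follows that $\Omega$
is dense in a neighbourhood of $x$. This neighbourhood lies in $F$, whence
$x\in O$. Thus $O=M$, and \ref{it:3} holds.

It remains to bound $m$ when $\Omega$ is empty. Take an open set on which each
$c_a$ is zero or nowhere zero, and write it locally as $M'\times\tM''$, where
$\tM''$ is the product of the factors with $c_a=0$. By conformal flatness,
$\tM''$ is a single factor, and $M'\subset\tM'$ is a curve or has constant
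curvature. Suppose that $\tM'$ has at least three factors. Then $\dim M'\ge4$
and Case~1 applies to $M'$. Constant curvature gives $l_1=l_2$, that is,
$\la_3=0$. By Proposition~\ref{prop:int}, $M'$ lies in a section $M_{\br w}$
with $\<w,\eta_3\>=-\la_3\<w,\xi\>=0$. Differentiating along $y_3$ and using
\eqref{eq:eta}, we get $\ka_3c_3(1-c_3^2)\<w,\xi\>=0$, which is impossible.
(The absence of such $M'$ is also shown in \cite{KNT2}.) Hence $m\le3$, and the
proof is complete.
\end{proof}

\begin{proof}[Proof of the Corollary]
The first assertion is Proposition~\ref{prop:red}. Let $\tM$ be of compact type
and not a sphere. Then \ref{it:3} cannot occur. In \ref{it:1}, the factor
$\tM''$ is a sphere, and $M'$ is a curve or has negative curvature. In the
latter case $\dim M'=2$. Indeed, among any three principal curvatures there are
two with nonnegative product, and the corresponding plane has nonnegative
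curvature. This leaves the spaces listed. They do occur, since a three-sphere
contains, locally, surfaces of any constant curvature.

Let $\tM$ be of noncompact type. With one or two factors,
Example~\ref{ex:cone} provides conformally flat hypersurfaces; for one factor
one may simply take a hypersphere. With three factors, only \ref{it:1} is
possible, and $M'$ would be a hypersurface of positive constant curvature in a
product of two hyperbolic spaces. But by the main theorem of \cite{KNT1}, a
hypersurface of constant curvature and dimension at least three in
$\Q^k(\ka_1)\times\Q^l(\ka_2)$, $\ka_1\ka_2\ne0$, has curvature
$\ka_1\ka_2/(\ka_1+\ka_2)$. Here this number is negative.
\end{proof}

\section{Submanifolds of higher codimension}\label{sec:codim}

This last section proves the following more detailed form of
Theorem~\ref{thm:B}.

\begin{theorem}\label{thm:codim}
Let $M^n$, $n\ge4$, be a connected conformally flat submanifold of codimension
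$p\ge1$ of a simply connected symmetric space $\tM$.
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{it:c1} The factors of $\tM$ that are not space forms have total
dimension at most $248(5p+4)$.
\item\label{it:c2} Let $\Q^{d_a}(\ka_a)$, $1\le a\le m$, be the factors that
are space forms of dimension $d_a\ge3p+2$. Then their form $q$ is negative
semidefinite of rank $r\le p$. In particular, $m\le p+2$.
\item\label{it:c3} If $\tM$ has no other factors and $r=p$, then $M$ is an open
subset of a light cone section. If, in addition, $M$ has constant curvature
$\ka$, then $p=m-1$ and $\ka=(\sum\ka_a^{-1})^{-1}$, where this means $\ka=0$
if some $\ka_a=0$.
\end{enumerate}
Conversely, a product \eqref{eq:prod} for which $q$ is negative semidefinite of
rank $r$ contains conformally flat submanifolds of every codimension $p$ with
$r\le p<\dim\tM$.
\end{theorem}

\begin{proof}
For the converse, take round spheres in a conformal chart of a light cone
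section.

\smallskip
\ref{it:c1} For a Lie triple system $V$ and a subspace $U\subset V$, let $c(U)$
be the codimension of $U$, and let $\rho(U)$ be the largest rank of $\oR(X,Y)$
on $V$ for $X,Y\in U$. Neither number increases when $V$ is replaced by a
subsystem $V'$ and $U$ by $U\cap V'$. By \eqref{eq:G}, $\oR(X,Y)^\top$ has rank
at most $2p+4$ for $X,Y\in T_xM$. Hence
\begin{equation}\label{eq:rho}
\rho(T_xM)\le4p+4,\qquad c(T_xM)=p .
\end{equation}

We use a standard degeneration. Given $U\subset V=V_1\oplus\dots\oplus V_k$,
let $U_i\subset V_i$ consist of the $i$-th components of those vectors of $U$
whose earlier components vanish. The codimensions of the $U_i$ add up to
$c(U)$. Let $g_s$ act on $V_i$ as multiplication by $s^i$. Every vector of
$\bigoplus U_i$ is a limit, as $s\to0$, of vectors of $g_sU$. Consequently, if
$A(X,Y)$ is a bilinear matrix-valued map whose rank is unchanged by $g_s$, then
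its largest rank on $\bigoplus U_i$ is at most its largest rank on $U$.

Apply this to the sum $V$ of the tangent spaces $V_i$ of the factors in
\ref{it:c1}, with $U=V\cap T_xM$ and $A=\oR$. By \eqref{eq:rho}, we get
$\sum_i(\rho(U_i)+c(U_i))\le5p+4$. So it suffices to prove that
\begin{equation}\label{eq:248}
\dim V\le248\,(\rho+c),\qquad\rho=\rho(U),\quad c=c(U),
\end{equation}
for any subspace $U$ of an irreducible system $V$ of nonconstant curvature.
Clearly $\rho+c\ge1$. This settles the exceptional spaces, whose dimension is
at most $248$. We go through the classical ones (see \cite[Chapter~X]{He}),
taking the noncompact forms by duality.

For the complex hyperbolic space, $V=\mathbb C^k$ and $\oR(X,Y)$ is a multiple
of $X\wedge Y+JX\wedge JY+2\<X,JY\>J$. Either $JU\perp U$, and then $c\ge k$, or
$\rho\ge2k-4$. In both cases $2k\le5(\rho+c)$. The quaternionic hyperbolic space
contains a complex one of half its dimension.

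For the space of $\mathrm{SO}(k,l)$, $2\le k\le l$, the system $V$ consists of
the $k\times l$ matrices. Up to a constant, $\oR(X,Y)$ acts as $Z\mapsto AZ+ZB$,
where $A=XY^t-YX^t$ and $B$ is skew-symmetric. A nonzero eigenvalue of $B$ has
multiplicity at most $l/2$, so $\rk\oR(X,Y)\ge\frac l2\rk A$. Degenerate $U$
with respect to the decomposition of $V$ into rows. This is allowed, because
$g_s$ changes $A$ by a congruence. At least $k-4c/l$ of the spaces
$U_i\subset\br^l$ have codimension at most $l/4$. Group these rows into $h$
disjoint pairs $(i_j,i_j')$, with $2h\ge k-1-4c/l$. Since
$\dim(U_{i_j}\cap U_{i_j'})\ge l/2\ge h$, there are orthonormal vectors
$v_j\in U_{i_j}\cap U_{i_j'}$. Let $X$ have the rows $v_j$ in the positions
$i_j$, let $Y$ have them in the positions $i_j'$, and let all other rows be
zero. Then $\rk A=2h$. Therefore $2\rho\ge(k-1)l-4c$, and so
$kl\le8(\rho+c)$.

The spaces of $\mathrm{SU}(k,l)$ and $\mathrm{Sp}(k,l)$ contain that of
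$\mathrm{SO}(k,l)$ and have dimension at most $4kl$. The remaining ones belong
to $\mathrm{SL}(j,\br)$, $\mathrm{SL}(j,\mathbb C)$, $\mathrm{SU}^*(2j)$,
$\mathrm{Sp}(j,\br)$, $\mathrm{Sp}(j,\mathbb C)$, $\mathrm{SO}(j,\mathbb C)$
and $\mathrm{SO}^*(2j)$. Each has dimension at most $j(2j+1)$, which is less
than $248$ for $j\le3$. For $j\ge4$, each contains the space of
$\mathrm{SO}(k,l)$ with $k=\lfloor j/2\rfloor$ and $l=j-k$, and
$j(2j+1)\le10kl$. This proves \eqref{eq:248}.

\smallskip
\ref{it:c2} Fix a point, and let $T_a=V_a\cap T_xM$, so that
$\dim T_a\ge2p+2\ge p+3$. Put $L_a=L-\frac12\ka_aI$. By \eqref{eq:G}, the form
\[
\omega(X,Y)=\big(\alpha(X,Y),\ \<X,Y\>,\ \<L_aX,Y\>\big),\qquad X,Y\in T_a,
\]
is flat for the Lorentzian inner product $\<Z,Z'\>-st'-ts'$ on triples
$(Z,s,t)$. It has no nullity, so by Lemma~\ref{lem:flat} its values span a
degenerate subspace. A nonzero null vector $(Z,s,t)$ orthogonal to this
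subspace has $s\ne0$, for otherwise $Z=0$ and then $t=0$. We normalise it to
$(Z_a,1,\frac12\|Z_a\|^2)$. Then
\[
\<L_aX,Y\>=\<Z_a,\alpha(X,Y)\>-\tfrac12\|Z_a\|^2\<X,Y\>\quad\text{on }T_a .
\]
This implies that $\alpha-\<\cdot,\cdot\>Z_a$ is flat on $T_a$. By
Lemma~\ref{lem:flat}, its nullity space $U_a$ has dimension at least $p+2$. For
a unit vector $X\in U_a$, we have $\alpha(X,X)=Z_a$ and $\<LX,X\>=l_a$, where
$2l_a=\ka_a+\|Z_a\|^2$.

Let $Y\in T_xM$ be arbitrary. Since $\dim U_a\ge p+2$, there is a unit vector
$X\in U_a$ with $X\perp Y$ and $\alpha(X,Y)=0$. Equation \eqref{eq:G} for the
pair $X,Y$ gives
\begin{equation}\label{eq:key}
\ka_a\<\cR_aY,Y\>+\<Z_a,\alpha(Y,Y)\>=l_a\|Y\|^2+\<LY,Y\>.
\end{equation}
For a unit vector $Y\in U_b$, this becomes
\begin{equation}\label{eq:gram}
\ka_a\delta_{ab}+\<Z_a,Z_b\>=l_a+l_b .
\end{equation}
Hence $\|\sum t_aZ_a\|^2=-q(t)$ for $t\in\cH$. So $q$ is negative semidefinite
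of rank at most $p$, and $m\le r+2\le p+2$.

\smallskip
\ref{it:c3} Now $\sum\cR_b=I$. Put
$\gamma=\alpha(Y,Y)-\sum_b\<\cR_bY,Y\>Z_b$. By \eqref{eq:key} and
\eqref{eq:gram},
\[
\<Z_a,\gamma\>=\<LY,Y\>-\sum\nolimits_bl_b\<\cR_bY,Y\>,
\]
which does not depend on $a$. As $r=p$, the differences $Z_a-Z_b$ span the
normal space, so $\gamma=0$. Thus \eqref{eq:Z} holds at every point. The
tensors $\cR_a$ are linearly independent at every point, because all $T_a$ are
nonzero. So the $Z_a$ are uniquely determined and smooth, and
Proposition~\ref{prop:int} applies.

Finally, let $M$ have constant curvature $\ka$. Then $l_a=\ka/2$ for all $a$.
Since $p=r\le m-1$, there is a relation $\sum t_aZ_a=0$ with $t\ne0$, and
\eqref{eq:gram} gives $\ka_at_a=\ka\sum_bt_b$ for all $a$. If $\sum t_b=0$, then
all $\ka_at_a$ vanish, and so $t=0$, as at most one $\ka_a$ is zero. We may
therefore assume that $\sum t_b=1$, so that $\ka_at_a=\ka$. If some $\ka_a=0$,
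then $\ka=0$. Otherwise $\ka\sum\ka_a^{-1}=1$. In both cases $q$ is
nondegenerate, and so $p=m-1$.
\end{proof}

\begin{remark}
For an irreducible space of nonconstant curvature, \ref{it:c1} bounds $p$ from
below by a fixed fraction of $\dim\tM$. The totally geodesic submanifolds
$\br P^k\subset\mathbb CP^k$ show that this fraction cannot exceed $1/2$.
\end{remark}

\begin{thebibliography}{LVWY2}

\bibitem[BT]{BT} A.~Borel and J.~Tits, \emph{Groupes r\'eductifs}, Publ. Math.
Inst. Hautes \'Etudes Sci. \textbf{27} (1965).

\bibitem[BV]{BV} F.~Bouten and L.~Verstraelen, \emph{Recurrent hypersurfaces of
symmetric spaces}, J. Korean Math. Soc. \textbf{18} (1981).

\bibitem[Br]{Br} H.~W. Brinkmann, \emph{On Riemann spaces conformal to
Euclidean space}, Proc. Nat. Acad. Sci. U.S.A. \textbf{9} (1923), 1--3.

\bibitem[Ca17]{Ca17} \'E.~Cartan, \emph{La d\'eformation des hypersurfaces dans
l'espace conforme r\'eel \`a $n\ge5$ dimensions}, Bull. Soc. Math. France
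\textbf{45} (1917), 57--121.

\bibitem[Ca19]{Ca19} \'E.~Cartan, \emph{Sur les vari\'et\'es de courbure
constante d'un espace euclidien ou non-euclidien}, Bull. Soc. Math. France
\textbf{47} (1919), 125--160, and \textbf{48} (1920), 132--208.

\bibitem[CDM]{CDM} M.~do~Carmo, M.~Dajczer and F.~Mercuri, \emph{Compact
conformally flat hypersurfaces}, Trans. Amer. Math. Soc. \textbf{288} (1985),
189--203.

\bibitem[CT]{CT} A.~Carvalho and R.~Tojeiro, \emph{Constant curvature
hypersurfaces of cylinders over space forms}, Differential Geom. Appl.

\bibitem[CR]{CR} T.~E. Cecil and P.~J. Ryan, \emph{Geometry of hypersurfaces},
Springer, New York, 2015.

\bibitem[CV]{CV} B.-Y. Chen and L.~Verstraelen, \emph{Hypersurfaces of
symmetric spaces}, Bull. Inst. Math. Acad. Sinica \textbf{8} (1980).

\bibitem[DT]{DT} M.~Dajczer and R.~Tojeiro, \emph{Submanifold theory: beyond an
introduction}, Springer, New York, 2019.

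\bibitem[He]{He} S.~Helgason, \emph{Differential geometry, Lie groups, and
symmetric spaces}, Academic Press, New York, 1978.

\bibitem[KNS]{KNS} U-H. Ki, H.~Nakagawa and Y.~J. Suh, \emph{Real hypersurfaces
with harmonic Weyl tensor of a complex space form}, Hiroshima Math. J.
\textbf{20} (1990), 93--102.

\bibitem[KNT1]{KNT1} J.~Kim, Y.~Nikolayevsky and R.~Tojeiro,
\emph{Hypersurfaces with constant sectional curvature of a product of two space
forms}, arXiv:2610.15489.

\bibitem[KNT2]{KNT2} J.~Kim, Y.~Nikolayevsky and R.~Tojeiro, \emph{Locally
symmetric hypersurfaces in globally symmetric spaces}, arXiv:2610.30848.

\bibitem[LVWY1]{LVWY1} H.~Li, L.~Vrancken, X.~Wang and Z.~Yao,
\emph{Hypersurfaces of $\mathbb S^2\times\mathbb S^2$ with constant sectional
curvature}, Calc. Var. Partial Differential Equations \textbf{63} (2024).

\bibitem[LVWY2]{LVWY2} H.~Li, L.~Vrancken, X.~Wang and Z.~Yao,
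\emph{Hypersurfaces of $\mathbb H^2\times\mathbb H^2$ with constant sectional
curvature}, arXiv:2606.24686.

\bibitem[MaT]{MaT} F.~Manfio and R.~Tojeiro, \emph{Hypersurfaces with constant
sectional curvature of $\mathbb S^n\times\br$ and $\mathbb H^n\times\br$},
Illinois J. Math. \textbf{55} (2011), 397--415.

\bibitem[Mo1]{Mo1} J.~D. Moore, \emph{Conformally flat submanifolds of
Euclidean space}, Math. Ann. \textbf{225} (1977), 89--97.

\bibitem[Mo2]{Mo2} J.~D. Moore, \emph{Submanifolds of constant positive
curvature.~I}, Duke Math. J. \textbf{44} (1977), 449--484.

\bibitem[NP]{NP} Y.~Nikolayevsky and J.~H. Park, \emph{Einstein hypersurfaces
in irreducible symmetric spaces}, arXiv:2112.14394.

\bibitem[Sch]{Sch} J.~A. Schouten, \emph{\"Uber die konforme Abbildung
$n$-dimensionaler Mannigfaltigkeiten mit quadratischer Ma{\ss}bestimmung auf
eine Mannigfaltigkeit mit euklidischer Ma{\ss}bestimmung}, Math. Z. \textbf{11}
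(1921), 58--88.

\end{thebibliography}

\end{document}
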